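\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Hi}{H^\infty}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The Corona Theorem with Bounds for $\Hi+C$]{A Short Proof of the Corona Theorem with Bounds for the Sarason Algebra $\Hi+C$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

We give a short proof of the theorem of Mortini and Wick \cite{mw} that Bezout equations in $\Hi+C$ can be solved with norm control. The proof also shows that $\Hi+C$ and $\Hi$ have the same spectral characteristics, except possibly at countably many points. In addition, we shorten the proof that $\Hi+C$ has Bass stable rank one, with bounds.

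Let $A$ be a commutative unital Banach algebra with maximal ideal space $M(A)$, and let $0<\delta\le1$. We call $a_1,\dots,a_n\in A$ \emph{$\delta$-data} if $\|a_j\|\le 1$ for all $j$ and $\sum_j|\hat a_j|\ge\delta$ on $M(A)$. Nikolski's spectral characteristics \cite{ni}, normalized as in \cite{mw}, are
$$c_n(\delta,A)=\sup_{a}\ \inf\Bigl\{\max_j\|b_j\|:\ b_j\in A,\ \sum_{j=1}^n a_jb_j=1\Bigr\},$$
where $a$ runs through the $\delta$-data. They are nondecreasing in $n$ and nonincreasing in $\delta$. The \emph{Corona Theorem with bounds} for $A$ is the assertion that all of them are finite. In the notation of \cite{mw}, this reads $\delta_n(A)=0$ for every $n$.

For the algebra $\Hi$ of bounded analytic functions on the unit disk $\D$, this is Carleson's theorem \cite{c}. Mortini and Wick \cite[Theorem 1.1 and Corollary 1.2]{mw} deduce the case of $\Hi+C$ from it, and theirs is the only proof we know of. The obstacle is that analytic approximants of the data are bounded below only near the unit circle $\T$. To overcome it they solve the equation in $L^\infty$, multiply the solution into $\Hi+C$ by a Blaschke product using Axler's factorization theorem \cite{ax}, adjoin a tail of that product to the data, apply Carleson's theorem, and eliminate the extra function. This costs a factor of order $n^2/\delta^2$.

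We solve the equation only near $\T$. That is enough, because a bounded analytic function on an annulus $r<|z|<1$ has boundary values in $\Hi+C$. The annulus is covered by a strip, where Carleson's theorem applies, and averaging makes the solution periodic. No factorization theorem, Blaschke product or extra generator is needed, and the factor $n^2/\delta^2$ disappears.

The averaging device is classical. It is the simplest case of the projections of Forelli \cite{fo}. We recall the annulus case being credited to Scheinberg and to Stout, but have not checked that attribution. Corona bounds that are uniform over all annuli are also contained in Gamelin's work \cite{gam}. We prove the little we need of this. The approximation and final correction of the data follow \cite{mw}, and Sasane and Treil \cite{st} obtained an analogous equality of corona constants for certain subalgebras of $\Hi$. Our contribution is to apply the averaging to $\Hi+C$, in both directions.

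Section \ref{one} contains the Corona Theorem and the estimates of the spectral characteristics. Section \ref{two} treats the Bass stable rank. We do not revisit the dense and topological stable ranks computed in \cite{mw}.

\section{Spectral Characteristics of $\Hi+C$}\label{one}

We write $C$ for the continuous functions on $\T$, regard $\Hi$ as a subalgebra of $L^\infty(\T)$, and use the same letter for a function and its Gelfand transform. All norms are supremum norms. Two standard results are taken for granted, as they are in \cite{mw}.

\begin{itemize}
\item[(S)] (Sarason \cite{sa}; see \cite[Chapter IX]{ga}.) The space $\Hi+C$ is a closed subalgebra of $L^\infty(\T)$, in which the increasing union of the spaces $\bar z^N\Hi$ is dense. Restriction of characters identifies $M(\Hi+C)$ with $M(\Hi)\setminus\D$, and $|z|=1$ on this set.
\item[(C)] (Carleson \cite{c}; see \cite[Chapter VIII]{ga}.) The disk is dense in $M(\Hi)$, and $c_n(\delta,\Hi)<\infty$ for all $n$ and $\delta$. In particular, the lower bound for $\delta$-data in $\Hi$ need only be checked on $\D$.
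\end{itemize}

For $0\le r<1$ put
$$\Omega_r=\{z: r<|z|<1\},\qquad \Pi_r=\{w: e^{iw}\in\Omega_r\}.$$
Then $\Pi_r$ is a horizontal strip if $r>0$ and the upper half-plane if $r=0$. In both cases it is conformally equivalent to $\D$.

\begin{lemma}\label{approx}
Let $F_1,\dots,F_n$ be $\delta$-data in $\Hi+C$, let $0<\eta<\delta$, and let $\e>0$. There are $N\ge0$, $r\in(0,1)$ and $f_1,\dots,f_n$ in the unit ball of $\Hi$ such that
$$\sum_j\|z^NF_j-f_j\|\le\e\qquad\text{and}\qquad \sum_j|f_j|\ge\eta\ \text{ on }\Omega_r .$$
\end{lemma}

\begin{proof}
We may assume that $\e<\delta-\eta$. Applying the density in (S) to $tF_j$, with $t<1$ close to $1$, gives $N$ and $f_j$ with $\|f_j\|\le1$ that satisfy the first inequality. Then $\sum_j|f_j|>\eta$ on $M(\Hi)\setminus\D$. So the compact subset of $M(\Hi)$ where $\sum_j|f_j|\le\eta$ lies in $\D$, and hence in a disk $|z|\le r<1$.
\end{proof}

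\begin{lemma}\label{average}
Let $h_1,\dots,h_n$ be analytic on $\Pi_r$ with $|h_j|\le c$. There are analytic functions $g_1,\dots,g_n$ on $\Omega_r$ with $|g_j|\le c$ such that, as $m\to\infty$ along some subsequence,
$$\frac1m\sum_{k=1}^m h_j(w+2\pi k)\longrightarrow g_j(e^{iw})\qquad(w\in\Pi_r,\ 1\le j\le n).$$
\end{lemma}

\begin{proof}
The means are bounded by $c$, so by Montel's theorem they converge to analytic functions along a common subsequence. Replacing $w$ by $w+2\pi$ changes the $m$th mean by at most $2c/m$. The limits are therefore $2\pi$-periodic, that is, they are analytic functions of $e^{iw}$.
\end{proof}

\subsection{The Corona Theorem with Bounds}

\begin{theorem}\label{corona}
If $n\ge1$ and $0<\eta<\delta\le1$, then
$$c_n(\delta,\Hi+C)\le c_n(\eta,\Hi)<\infty .$$
In particular, $\delta_n(\Hi+C)=0$ for every $n$.
\end{theorem}

\begin{proof}
Let $F_1,\dots,F_n$ be $\delta$-data in $\Hi+C$. Fix $c>c_n(\eta,\Hi)$ and $0<\e<1/c$, and take $N$, $r$ and $f_j$ from Lemma \ref{approx}.

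\medskip
{\sl Step 1: A solution on the annulus.}
The functions $f_j(e^{iw})$ on $\Pi_r$, carried conformally to $\D$, are $\eta$-data in $\Hi$. Hence there are analytic functions $h_j$ on $\Pi_r$ with
$$|h_j|\le c,\qquad \sum_j f_j(e^{iw})h_j(w)=1 .$$
Since $e^{iw}$ has period $2\pi$, the translates $h_j(w+2\pi k)$ solve the same equation, and so do their means. Lemma \ref{average} gives analytic functions $g_j$ on $\Omega_r$ with $|g_j|\le c$ and $\sum_j f_jg_j=1$.

\medskip
{\sl Step 2: Passage to the circle.}
Split the Laurent series as $g_j=g_j^++g_j^-$, with $g_j^+$ analytic in $\D$ and $g_j^-$ analytic in $|z|>r$. Then $g_j^-$ is continuous across $\T$. So $g_j^+=g_j-g_j^-$ is bounded near $\T$, and thus lies in $\Hi$. The boundary function of $g_j$ on $\T$ therefore belongs to $\Hi+C$ and has norm at most $c$, and $\sum_jf_jg_j=1$ a.e.\ on $\T$.

The element $u=\sum_j z^NF_jg_j$ of $\Hi+C$ now satisfies $\|u-1\|\le c\e<1$, so it is invertible. The functions $G_j=u^{-1}z^Ng_j$ satisfy
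$$\sum_jF_jG_j=1,\qquad \|G_j\|\le \frac{c}{1-c\e}.$$
Let $\e\to0$, and then let $c$ decrease to $c_n(\eta,\Hi)$.
\end{proof}

Taking $\eta=\delta/2$ gives the upper estimate of \cite[Corollary 1.2]{mw} without its factor $2(1+4n^2/\delta^2)$.

\subsection{The Reverse Inequality}

The lower estimate in \cite{mw} is obtained by composing data with a thin Blaschke product and using Hoffman's analytic disks in $M(\Hi)$. We keep the idea of composing, but use the exponential function, so that Lemma \ref{average} replaces Hoffman's theory.

\begin{proposition}\label{reverse}
For $n\ge1$ and $0<\delta\le1$ we have $c_n(\delta,\Hi)\le c_n(\delta,\Hi+C)$.
\end{proposition}

\begin{proof}
Let $f_1,\dots,f_n$ be $\delta$-data in $\Hi$. The map $\zeta(w)=(w-i)/(w+i)$ takes $\Pi_0$ conformally onto $\D$. Define $F_j\in\Hi$ by $F_j(\zeta(w))=f_j(e^{iw})$. Then $\sum_j|F_j|\ge\delta$ on $\D$, and hence on $M(\Hi)$. So the $F_j$ are $\delta$-data in $\Hi+C$.

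Fix $c>c_n(\delta,\Hi+C)$ and $0<\e<1$. Choose $G_j\in\Hi+C$ with $\|G_j\|<c$ and $\sum_jF_jG_j=1$. By (S) there are $N\ge0$ and $h_j\in\Hi$ with $\|h_j\|\le c$ and $\sum_j\|z^NG_j-h_j\|\le\e$. The $\Hi$-function $\sum_jF_jh_j-z^N$ is bounded by $\e$ a.e.\ on $\T$, and hence on $\D$. In other words,
$$\Bigl|\sum_jf_j(e^{iw})\,h_j(\zeta(w))-\zeta(w)^N\Bigr|\le\e\qquad(w\in\Pi_0).$$
Average over the points $w+2\pi k$ and apply Lemma \ref{average} to the functions $h_j\circ\zeta$. Since $\zeta(w+2\pi k)\to1$ as $k\to\infty$, we obtain analytic functions $g_j$ on $\D\setminus\{0\}$ with $|g_j|\le c$ and $|\sum_jf_jg_j-1|\le\e$. The singularity at $0$ is removable. Dividing each $g_j$ by $\sum_l f_lg_l$ gives a solution of the Bezout equation in $\Hi$ that is bounded by $c/(1-\e)$. Let $\e\to0$ and let $c$ decrease to $c_n(\delta,\Hi+C)$.
\end{proof}

To get explicit numbers we quote two estimates for $\Hi$. Treil \cite{tr2} proved that $c_2(\delta,\Hi)\ge\kappa\,\delta^{-2}\log\log(1/\delta)$ for small $\delta$, with an absolute constant $\kappa>0$. Treil and Wick \cite{tw} proved that if $0<\sigma^2\le1/e$ and $\sigma^2\le\sum_j|f_j|^2\le1$ on $\D$, then $\sum_jf_jg_j=1$ has an analytic solution with
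$$\Bigl(\sum_j|g_j|^2\Bigr)^{1/2}\le\frac1\sigma+\frac{17}{\sigma^2}\log\frac1\sigma .$$

\begin{corollary}
We have $c_n(\delta,\Hi+C)=c_n(\delta,\Hi)$ whenever $c_n(\cdot,\Hi)$ is left continuous at $\delta$, and so for all but countably many $\delta$. For $n\ge2$ and all small $\delta$,
$$\frac{\kappa}{\delta^2}\log\log\frac1\delta\ \le\ c_n(\delta,\Hi+C)\ \le\ \frac{\sqrt n}{\delta}+\frac{17\,n^{3/2}}{\delta^2}\log\frac n\delta .$$
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{corona}, Proposition \ref{reverse} and monotonicity in $\delta$. The lower bound follows from Proposition \ref{reverse} and Treil's estimate. If $f_1,\dots,f_n$ are $\eta$-data in $\Hi$, the Treil--Wick estimate applies to $f_j/\sqrt n$ with $\sigma=\eta/n$. This gives
$$c_n(\eta,\Hi)\le\frac{\sqrt n}{\eta}+\frac{17\,n^{3/2}}{\eta^2}\log\frac n\eta .$$
Now use Theorem \ref{corona} and let $\eta$ increase to $\delta$.
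\end{proof}

\section{The Bass Stable Rank of $\Hi+C$}\label{two}

A commutative unital ring has \emph{Bass stable rank one} if, whenever $a$ and $b$ generate the unit ideal, some element $a+xb$ is invertible. Like \cite{mw}, we start from the corresponding result for $\Hi$.

\begin{theorem}[Treil \cite{tr}]\label{treil}
For each $\sigma\in(0,1)$ there is a constant $K(\sigma)$ with the following property. If $f,g$ lie in the unit ball of $\Hi$ and $|f|+|g|\ge\sigma$ on $\D$, then $uf+hg=1$ for some $u,h\in\Hi$ with $u$ invertible and $\|u\|+\|u^{-1}\|+\|h\|\le K(\sigma)$.
\end{theorem}

We also use Frostman's theorem that every inner function is a uniform limit of Blaschke products \cite[Chapter II]{ga}. Unimodular constants count as Blaschke products here.

Averaging does not preserve invertibility, so in this section we follow \cite{mw} in passing to a tail of a Blaschke product. The saving comes from first adding to one function a multiple of the other, which makes it bounded below on $\T$ in terms of $\delta$ alone. The multiplier is an outer function whose modulus takes two values, a device we recall from the proof of Laroco's approximation theorem \cite{la}. We then obtain \cite[Theorems 3.5 and 3.6]{mw} together, without Laroco's theorem, the Corach--Su\'arez lemma on reducible pairs, or Theorem \ref{corona}.

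\begin{theorem}
Let $\varphi,\psi$ be $\delta$-data in $\Hi+C$. There are $U,V\in\Hi+C$, with $U$ invertible, such that
$$U\varphi+V\psi=1,\qquad\|U\|+\|U^{-1}\|+\|V\|\le5K(\delta/48).$$
Consequently $\Hi+C$ has Bass stable rank one.
\end{theorem}

\begin{proof}
Put $\eta=\delta/2$, $K=K(\eta/24)$ and $\e=\min\{\eta/2,\,1/(2K)\}$. Lemma \ref{approx} gives $N$, $r$ and $f,g$ in the unit ball of $\Hi$ such that $\|z^N\varphi-f\|+\|z^N\psi-g\|\le\e$ and $|f|+|g|\ge\eta$ on $\Omega_r$. The last inequality then holds a.e.\ on $\T$ as well.

\medskip
{\sl Step 1: Data on the whole disk.}
Let $E$ be the subset of $\T$ where $|f|<\eta/2$. Let $q$ be an outer function with modulus $2$ on $E$ and $\eta/4$ on $\T\setminus E$. Almost everywhere, $|f+qg|\ge\eta-\eta/2$ on $E$ and $|f+qg|\ge\eta/2-\eta/4$ off $E$. So the outer factor $v$ of $f+qg$ satisfies $\eta/4\le|v|\le3$ on $\D$. Frostman's theorem, applied to the inner factor, gives a Blaschke product $B$ with
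$$\|f+qg-Bv\|\le\e .$$
Write $B=bB_1$, where $b$ is a finite Blaschke product and the tail $B_1$ satisfies $|B_1|\ge1/2$ for $|z|\le r$. Put $p=B_1v/3$. Then $\|p\|\le1$, and $|p|\ge\eta/24$ for $|z|\le r$. On $\Omega_r$ we have $3|p|\ge|Bv|\ge|f|-2|g|-\e$, so $3(|p|+|g|)\ge\eta-\e\ge\eta/2$ there. Thus $|p|+|g|\ge\eta/24$ on $\D$.

\medskip
{\sl Step 2: The solution.}
Theorem \ref{treil} gives $up+hg=1$ with $\|u\|+\|u^{-1}\|+\|h\|\le K$. On $\T$ define
$$U_0=\tfrac13z^N\bar b\,u,\qquad V_0=qU_0+z^Nh,\qquad W=U_0\varphi+V_0\psi .$$
Since $z^N\bar b$ is continuous and unimodular, these functions lie in $\Hi+C$, and $U_0$ is invertible there. As $p=\bar bBv/3$ on $\T$,
$$W-1=\tfrac13\bar b\,u\bigl(z^N(\varphi+q\psi)-Bv\bigr)+h\,(z^N\psi-g).$$
Here $\|z^N(\varphi+q\psi)-Bv\|\le3\e$, so $\|W-1\|\le\e(\|u\|+\|h\|)\le1/2$. Hence $W$ is invertible, with $\|W\|\le3/2$ and $\|W^{-1}\|\le2$. The functions $U=U_0/W$ and $V=V_0/W$ solve the equation, and
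$$\|U\|+\|U^{-1}\|+\|V\|\le\tfrac23\|u\|+\tfrac92\|u^{-1}\|+\tfrac43\|u\|+2\|h\|\le5K .$$

Finally, any pair generating the unit ideal becomes $\delta$-data, for some $\delta$, after multiplication by a positive constant. For such data, $\varphi+U^{-1}V\psi=U^{-1}$ is invertible.
\end{proof}

\end{document}
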